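\documentclass[a4paper,abstracton,12pt]{scrartcl}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Der}{Der}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{On $\alpha$-points of $q$-analogs of the Fano plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\alpha$-point of a $q$-analog of the Fano plane is a point whose derived line spread is geometric.
Kiermaier proved that if a hyperplane consists of $\alpha$-points, then the lines of the generalized quadrangle $W(q)$ can be partitioned into spreads.
Using results on ovoids, he excluded such a hyperplane for $q$ prime or even.

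We give a short proof of a stronger statement: for every prime power $q$, each subspace of dimension $5$ contains a non-$\alpha$-point.
Besides the definitions, it uses only that a correlation of a finite projective plane has an absolute point, which is proved in a few lines.
\end{abstract}

\section{Introduction}
A $q$-analog of the Fano plane is a set $D$ of $3$-dimensional subspaces of $\F_q^7$ which covers each $2$-dimensional subspace exactly once.
No value of $q$ is known for which such a design has been constructed or excluded.
One way to study a putative design $D$ is to look at the line spreads of $\PG(5,q)$ which it induces at its points.
The points where this spread is geometric are the \emph{$\alpha$-points} of $D$.

Thomas~\cite{Thomas} proved that some point is not an $\alpha$-point.
For $q=2$, Heden and Sissokho~\cite{HS} found such a point in every hyperplane.
For general $q$, Kiermaier obtained the following result.

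\begin{theorem}[{\cite[Theorem~1]{Kiermaier}}]\label{thm:partition}
Suppose that some hyperplane consists of $\alpha$-points of a $q$-analog of the Fano plane.
Then the following two statements, which are equivalent, are true.
\begin{enumerate}[(a)]
\item The lines of the symplectic generalized quadrangle $W(q)$ can be partitioned into spreads.
\item The points of the parabolic quadric $Q(4,q)$ can be partitioned into ovoids.
\end{enumerate}
\end{theorem}

His proof builds a generalized quadrangle in a solid and identifies it by the Buekenhout--Lef\`evre classification.
From results on the ovoids of $Q(4,q)$ in \cite{BGS,PT}, he deduced that for $q$ prime or even, every hyperplane contains a non-$\alpha$-point \cite[Theorem~2]{Kiermaier}.

Recently, Kurz \cite[Theorem~2.4]{Kurz} gave a shorter proof of Theorem~\ref{thm:partition}, valid under a weaker hypothesis.
It starts from Kiermaier's lemmas on $\beta$-flats and constructs an alternating form on the hyperplane by the fundamental theorem of projective geometry.
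The exclusion of the hyperplane still rests on the results on ovoids, and so on $q$ being prime or even.%
\footnote{That restriction could be removed by quoting another theorem.
With respect to Kurz's form, the blocks in the hyperplane are an ovoid of the dual polar space $DW(5,q)$, and no such ovoid exists; see \cite{Thomas,CP} and the account in \cite[Section~1]{BLL}.
We do not use this.}
For $q=2$, Kurz also showed that a hyperplane has at most $22$ $\alpha$-points, and Braun~\cite{Braun} obtained the same bound for the whole space with the help of a computer.
A further application of symplectic polarities to $\alpha$-points is given in \cite[Section~7]{PSP}.%
\footnote{Only the abstract of \cite{Braun} and excerpts of \cite{PSP} were available for comparison.}

Here we reverse the order of the deductions.
We prove the following blocking property directly, and both theorems of \cite{Kiermaier} are immediate from it.

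\begin{theorem}\label{thm:block}
Let $q$ be any prime power and $D$ a $q$-analog of the Fano plane.
Then every $5$-dimensional subspace, and hence every hyperplane, contains a non-$\alpha$-point of $D$.
\end{theorem}

From \cite{Kiermaier} we take the idea of fixing a solid $S$ which contains no block, and of sorting its lines by the $5$-dimensional subspace which their block spans with $S$.
There, only the $q+1$ such subspaces inside one hyperplane are used.
The simplification comes from using all $q^2+q+1$ of them, since they form a projective plane.
The proof of Theorem~\ref{thm:block} then needs no generalized quadrangles, no bilinear forms, no intersection numbers of $D$ and no quoted results.

\section{Preliminaries}
Let $q$ be a prime power and $V$ a vector space of dimension $7$ over $\F_q$.

\subsection{The subspace lattice}
All dimensions are vector space dimensions, and a \emph{$k$-subspace} is a subspace of dimension $k$.
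For $k=1,2,3,4,6$, the $k$-subspaces of $V$ are its \emph{points}, \emph{lines}, \emph{planes}, \emph{solids} and \emph{hyperplanes}.
A \emph{line pencil} with \emph{vertex} $P$ consists of the $q+1$ lines through a point $P$ in a plane containing $P$.

The points and lines of a $3$-dimensional space $E$ form a projective plane $\PG(E)$ with $q^2+q+1$ points.
Its dual $\PG(E)^*$ has the lines of $E$ as points and the line pencils of $E$ as lines.
An injective map between the point sets of two projective planes of order $q$ which takes lines onto lines is an isomorphism.
A \emph{correlation} of $E$ is an isomorphism $\pi\colon\PG(E)\to\PG(E)^*$, and a point $X$ is \emph{absolute} if it lies on the line $\pi(X)$.

The next lemma is classical.
It goes back to Baer~\cite{Baer} for polarities and to Ball~\cite{Ball} in general, and the approach by incidence matrices is that of \cite{HNST}.
Taking the trace modulo a prime is familiar from proofs of the friendship theorem.

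\begin{lemma}\label{lem:absolute}
Every correlation $\pi$ of a plane $E$ has an absolute point.
\end{lemma}

\begin{proof}
Let $N$ be the square matrix over $\F_q$, indexed by the points of $E$, with $N_{X,Y}=1$ if $Y\le\pi(X)$ and $N_{X,Y}=0$ otherwise.
Every row and every column of $N$ is the characteristic vector of a line.
Two lines share $1$ or $q+1$ points, so $N^2$ is the all-one matrix, which has rank $1$.
Hence $N$ has at most one nonzero eigenvalue in $\overline{\F}_q$, counted with algebraic multiplicity.
All row sums of $N$ are $q+1=1$, so $1$ is an eigenvalue.
Thus $N$ has trace $1$, and some diagonal entry is nonzero.
\end{proof}

\subsection{Subspace designs and spreads}
Let $D$ be a $q$-analog of the Fano plane in $V$.
So $D$ is a set of planes, called \emph{blocks}, and each line $L$ lies in exactly one block, which we denote by $B_L$.
As in \cite{Kiermaier}, a solid is \emph{rich} if it contains a block and \emph{poor} otherwise.

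A \emph{line spread} of a vector space is a set of lines partitioning its points.
In dimension $4$, it has $q^2+1$ members.
A line spread is \emph{geometric} if the span of any two distinct members is partitioned by the members contained in it.

For a point $P$, the \emph{derived design} $\Der_P(D)=\{B/P \mid P\le B\in D\}$ is a line spread of $V/P$, whose member through the point $L/P$ is $B_L/P$.
The point $P$ is an \emph{$\alpha$-point} if $\Der_P(D)$ is geometric.
This means that for any two distinct blocks $B,B'$ through $P$ and any line $L$,
\begin{equation}\label{eq:alpha}
P\le L\le B+B' \quad\Longrightarrow\quad B_L\le B+B'.
\end{equation}

\subsection{Generalized quadrangles}\label{subsect:gq}
The following notions explain the statement of Theorem~\ref{thm:partition}.
The quadrangle $W(q)$ is formed by the points of $\PG(3,q)$ and the lines which are totally isotropic for a non-degenerate alternating form.
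The quadrangle $Q(4,q)$ is formed by the points and lines on a non-singular quadric of $\PG(4,q)$.
A \emph{spread} of a quadrangle is a set of its lines covering each point once, and an \emph{ovoid} is a set of its points meeting each line once.
By the Klein correspondence, $Q(4,q)$ is isomorphic to the dual of $W(q)$ \cite[3.2.1]{PT}.
So statements (a) and (b) of Theorem~\ref{thm:partition} are dual forms of the same statement.

\section{Proof of the theorems}

\begin{lemma}\label{lem:poor}
Every $5$-subspace $F$ contains a poor solid.
\end{lemma}

\begin{proof}
Each block in $F$ lies in $q+1$ solids of $F$.
No solid contains two blocks, as they would share a line.
So the number of rich solids in $F$ is divisible by $q+1$, while the number $q^4+q^3+q^2+q+1$ of all solids in $F$ is not.
\end{proof}

Let $S$ be a poor solid.
Every line $L$ of $S$ satisfies $B_L\cap S=L$.
Therefore distinct lines of $S$ lie in distinct blocks, and
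\[
c(L) = (B_L+S)/S
\]
is a point of the projective plane $\PG(V/S)$.
We call it the \emph{color} of $L$.

\begin{lemma}\label{lem:color}
Let $P$ be an $\alpha$-point in the poor solid $S$.
\begin{enumerate}[(a)]
\item Distinct lines of $S$ through $P$ have distinct colors.
\item The colors of a line pencil in $S$ with vertex $P$ form a line of $\PG(V/S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\ne L'$ be lines of $S$ through $P$.
Their blocks meet exactly in $P$, so $F=B_L+B_{L'}$ is a $5$-subspace.
Moreover, $(F+S)/S=c(L)+c(L')$.

Part~(a):
If $c(L)=c(L')$, then $\dim(F+S)=5$ and thus $S\le F$.
By~\eqref{eq:alpha}, the $q^2+q+1$ lines of $S$ through $P$ give as many distinct blocks through $P$ in $F$.
But modulo $P$, the blocks through $P$ in $F$ form a line spread of $F/P$, so there are only $q^2+1$ of them.

Part~(b):
Let $M$ be a line with $P\le M\le L+L'$.
Then $B_M\le F$ by~\eqref{eq:alpha}, so $c(M)$ lies on the line $c(L)+c(L')$.
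By part~(a), the $q+1$ choices of $M$ give all points of this line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Assume that some $5$-subspace consists of $\alpha$-points.
By Lemma~\ref{lem:poor}, it contains a poor solid $S$.
Write $S=P\oplus E$ with a point $P$ and a plane $E$, and consider the maps
\begin{align*}
\varphi&\colon \PG(E)\to\PG(V/S), & X&\mapsto c(P+X),\\
\psi&\colon \PG(E)^*\to\PG(V/S), & L&\mapsto c(L).
\end{align*}
By Lemma~\ref{lem:color} applied to $P$, the map $\varphi$ is injective and takes lines onto lines.
By Lemma~\ref{lem:color} applied to the points of $E$, the map $\psi$ is injective (any two lines of $E$ meet) and takes line pencils onto lines.
So both are isomorphisms, and $\pi=\psi^{-1}\circ\varphi$ is a correlation of $E$.

By Lemma~\ref{lem:absolute}, there is a point $X$ of $E$ with $X\le\pi(X)$.
The lines $\pi(X)$ and $P+X$ both pass through the $\alpha$-point $X$, and both have the color $\varphi(X)$.
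They are distinct, since only the first one lies in $E$.
This contradicts Lemma~\ref{lem:color}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
By Theorem~\ref{thm:block}, the hypothesis is contradictory for every $q$, so it implies (a) and (b).
Their equivalence was noted in Section~\ref{subsect:gq}.
\end{proof}

\begin{remark}
Although this is not needed above, the partition in Theorem~\ref{thm:partition}(a) can also be read off from Lemma~\ref{lem:color}, without passing through a contradiction.
Let $H$ be a hyperplane of $\alpha$-points, $S\le H$ a poor solid, and $\mathcal{L}$ the set of lines of $S$ whose color lies on the line $H/S$.
For every point $X$ of $S$, Lemma~\ref{lem:color} says that $c$ induces an isomorphism $\PG(S/X)\to\PG(V/S)$.
So each of the $q+1$ color classes in $\mathcal{L}$ is a line spread of $S$, and the lines of $\mathcal{L}$ through $X$ form a pencil in some plane $X^\perp$.

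For $X\neq Y$, both $Y\le X^\perp$ and $X\le Y^\perp$ mean that $X+Y\in\mathcal{L}$.
The lines of a plane have distinct colors, so at most $q+1$ of them are in $\mathcal{L}$, and therefore $X\mapsto X^\perp$ is injective.
Hence this map is a polarity of $S$ all of whose points are absolute.
Every such polarity comes from a non-degenerate alternating form (see \cite[Chapter~7]{Taylor}; Kurz~\cite{Kurz} uses the same fact in $H$).
Thus $\mathcal{L}$ is the line set of $W(q)$, and the color classes partition it into spreads.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Baer}
R.~Baer, \emph{Polarities in finite projective planes}, Bull. Amer. Math. Soc. 52 (1946), 77--93.

\bibitem{Ball}
R.~W.~Ball, \emph{Dualities of finite projective planes}, Duke Math. J. 15 (1948), 929--940.

\bibitem{BGS}
S.~Ball, P.~Govaerts and L.~Storme, \emph{On ovoids of parabolic quadrics}, Des. Codes Cryptogr. 38 (2006), 131--145.

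\bibitem{BLL}
J.~Bamberg, J.~Lansdown and M.~Lee, \emph{On $m$-ovoids of regular near polygons}, arXiv:1612.07187.

\bibitem{Braun}
M.~Braun, \emph{At most twenty-two alpha-points in a binary $q$-Fano plane}, arXiv:2612.20612.

\bibitem{CP}
B.~N.~Cooperstein and A.~Pasini, \emph{The non-existence of ovoids in the dual polar space $DW(5,q)$}, J. Combin. Theory Ser. A 104 (2003), 351--364.

\bibitem{HS}
O.~Heden and P.~A.~Sissokho, \emph{On the existence of a $(2,3)$-spread in $V(7,2)$}, Ars Combin. 124 (2016), 161--164.

\bibitem{HNST}
A.~J.~Hoffman, M.~Newman, E.~G.~Straus and O.~Taussky, \emph{On the number of absolute points of a correlation}, Pacific J. Math. 6 (1956), 83--96.

\bibitem{Kiermaier}
M.~Kiermaier, \emph{On $\alpha$-points of $q$-analogs of the Fano plane}, Des. Codes Cryptogr. 90 (2022); arXiv:2105.00365.

\bibitem{Kurz}
S.~Kurz, \emph{Alpha-points of a putative binary $q$-analog of the Fano plane}, arXiv:2611.30333.

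\bibitem{PSP}
\emph{Partial symplectic polarities}, preprint, arXiv:2612.50408.

\bibitem{PT}
S.~E.~Payne and J.~A.~Thas, \emph{Finite Generalized Quadrangles}, 2nd ed., European Mathematical Society, Z\"urich, 2009.

\bibitem{Taylor}
D.~E.~Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, Berlin, 1992.

\bibitem{Thomas}
S.~Thomas, \emph{Designs and partial geometries over finite fields}, Geom. Dedicata 63 (1996), 247--253.

\end{thebibliography}
\end{document}
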